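# The Critical Coupling of a Magnetic Impurity in a Gapless Fermi System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SU($N$) Anderson impurity with infinite Coulomb repulsion is studied without approximation in a band of width $D$ with a power-law pseudogap of width $\Delta\ll D$. We prove that it has both a magnetic and a singlet ground state, and that the transition occurs at the hybridization $\Gamma_c=\pi|E_f|(1+o(1))/[N\ln(D/\Delta)]$ as $\Delta/D\to0$. This holds for every $N\ge2$, every exponent $r>0$, and for a hard gap. Below $\Gamma_c$ the impurity keeps asymptotically its full moment. Above $\Gamma_c$ the moment is exactly zero.

*Introduction.* A metal screens an antiferromagnetically coupled impurity spin however weak the coupling. In a semimetal or a nodal superconductor the density of states vanishes as $|\epsilon|^r$ at the Fermi level, and screening requires a minimum coupling. When the depletion is confined to a narrow window $\Delta$, one wants to know how this minimum depends on $\Delta$.

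Withoff and Fradkin [1] found the threshold by scaling and large-$N$ methods. Borkowski [2] observed it in the non-crossing approximation for the infinite-$U$ model with $N=2$. From a preliminary analysis and mean-field theory [3], he proposed $\Gamma_c\sim D/\ln(D/\Delta)$, independent of $r$ for $r\ge1$.

Numerical renormalization [4,5], field-theoretic expansions [6] and scaling [7] have since mapped the phase diagram. They show that the natural criterion, that the Kondo temperature exceed $\Delta$, cannot be taken for granted. A particle-hole symmetric impurity is never screened for $r>1/2$, or in a hard gap [8], however small $\Delta$ is. For $U=\infty$ and $N=2$ the low-energy asymmetry is only of order $\Gamma/|E_f|$, which tends to zero at the proposed threshold. These studies are numerical or approximate. The closest rigorous work known to us treats a hierarchical model of a metal [9].

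Here the law of Ref. [2] is proved for the exact model, with its constant and for all $N$ and $r$. The Hamiltonian is

$$H=H_c+E_f\sum_m n_m+\sum_m\big[c_m^\dagger(v)X_m+{\rm h.c.}\big],\qquad H_c=\sum_{k,m}k:\!c^\dagger_{km}c_{km}\!: . \tag{1}$$

Here $X_m=|0\rangle\langle m|$, $m=1,\dots,N$, are the fermionic Hubbard operators, $n_m=X_m^\dagger X_m$, and $c_m(u)=\sum_ku_kc_{km}$. The energies $k$ run over $\eta(\mathbb Z+\frac12)$, and $\eta\to0$ is the thermodynamic limit. The form factor is $v_k=\sqrt{\eta\Gamma(k)/\pi}$, where $\Gamma(k)$ is even and

$$\Gamma(k)=\Gamma e^{-k^2/D^2}\quad(|k|>\Delta),\qquad 0\le\Gamma(k)\le\Gamma|k/\Delta|^r\quad(|k|\le\Delta).$$

This includes the band of Ref. [2] and the hard gap. The conserved charges $Q_m$ are measured from the Fermi sea with an empty impurity.

The order parameter $M$ is the ground-state value of $n_1-n_2$ for $H-h(n_1-n_2)$, taking first $\limsup_{\eta\to0}$ and then $h\downarrow0$. A free impurity has $M=1$. Put $J=\Gamma/(\pi|E_f|)$ and $L=\ln(D/\Delta)$.

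**Theorem.** *Fix $N\ge2$, $r>0$, $E_f/D<0$ and $\delta>0$. For $L$ large enough, and then $\eta$ small enough:*

*(a) If $NJL\le1-\delta$, the ground state is an $N$-fold multiplet of total charge one, and $M\to1$ as $L\to\infty$.*

*(b) If $1+\delta\le NJL\le\sqrt L$, every ground state is a singlet of charge zero, and $M=0$.*

A transition therefore exists, and every transition in this range satisfies

$$\Gamma_c=\frac{\pi|E_f|}{N\ln(D/\Delta)}\,\big(1+o(1)\big). \tag{2}$$

The proof makes several known ideas quantitative. These are poor man's scaling [10], the successive addition of energy shells [11], the absorption of the impurity spin into the conduction currents [12], and the Fermi-liquid phase shift [13]. We quote only the current commutators and the bosonization identity [12,14].

*Conventions.* We set $D=1$ and may assume $r\le1/2$ and $\delta\le1/4$. The symbol $o(1)$ refers to $L\to\infty$. Errors that vanish as $\eta\to0$ at fixed $L$ and $\Gamma$ are dropped. The symbol $\lesssim$ hides constants independent of $L$, $\Gamma$ and $\eta$. Dependence on the shell ratio $K$ is displayed until $K$ is fixed. $X^\sharp$ means $X$ or $X^\dagger$.

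We use repeatedly

$$[H,c_m(u)]=-c_m(ku)-(u\cdot v)X_m. \tag{3}$$

For an eigenvector $\psi$ of energy $e$, this gives the pull-through formulas

$$c_k\psi=-v_k(H-e+k)^{-1}X\psi\quad(k>0),\qquad c_k^\dagger\psi=v_k(H-e+|k|)^{-1}X^\dagger\psi\quad(k<0), \tag{4}$$

whenever the resolvents exist. $H$ has compact resolvent. Since $v$ is Gaussian, the Dyson series shows that $e^{sH_c}e^{-sH}$ is bounded. Eigenvectors thus lie in the domain of every $e^{sH_c}$, and the unbounded operators below act on this domain.

*Adding soft modes.* Let $H_\omega$ be (1) with the modes $|k|\le\omega$ deleted, and let $E_\omega$ be its ground energy. Define

$$A_\omega=H_\omega-E_\omega+\omega,\qquad \kappa_\omega=\max_m\|A_\omega^{-1/2}X_mA_\omega^{-1/2}\|,\qquad\lambda_\omega=2N\kappa_\omega w_\omega .$$

Here $w_\omega^2=2\Gamma\omega\min\{1,(\omega/\Delta)^r\}$ bounds $\sum_{|k|\le\omega}v_k^2$. The deleted modes commute with $A_\omega$, so the hybridization $V$ with any set of them obeys

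$$\pm V\le\lambda_\omega A_\omega. \tag{5}$$

Call $H_\omega$ *gapped* if $H_\omega-E_\omega\ge\omega/2$ outside a projection $\Pi$ of one of two types. In the *magnetic* type, $\Pi$ projects on a fundamental ground multiplet of charge one. In the *singlet* type, it projects on the sector $Q_1=\dots=Q_N=0$. In both types $\Pi X_m\Pi=0$.

**Lemma 1.** *Let $H_\omega$ be gapped, $K\ge2$ and $\omega'=\omega/K$. If $K\lambda_\omega$ is small enough, then $H_{\omega'}$ is gapped of the same type and $\kappa_{\omega'}\lesssim\sqrt K\kappa_\omega$. In the magnetic type, the ground projection moves by $O(K\lambda_\omega)$.*

*Proof.* Let $H_s$ be the kinetic energy of the new shell, and $\tilde A=H_\omega-E_\omega+H_s+\omega'$. Then $A_\omega\le K\tilde A$. By (5) and a product trial state, $-K\lambda_\omega\omega'\le E_{\omega'}-E_\omega\le0$. Hence

$$(1-2K\lambda_\omega)\tilde A\le A_{\omega'}\le(1+2K\lambda_\omega)\tilde A. \tag{6}$$

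Outside $\Pi\otimes$(shell vacuum) we have $\tilde A\ge2\omega'$. This gives the new gap, directly for the singlet type and by min-max for the magnetic type. In the magnetic type, the resolvent identity shows that the projection moves by $O(K\lambda_\omega)$, so it carries the same representation.

Finally, $H_\omega-E_\omega+\omega'$ is at least $A_\omega/K$ on $\Pi$ and at least $A_\omega/3$ outside it. Since $\Pi X\Pi=0$, only one factor $\sqrt K$ enters $\kappa_{\omega'}$. ∎

**Corollary.** *Suppose $H_\omega$ is gapped for some $\omega\lesssim\Delta$, with $\lambda_\omega=o(1)$. In the magnetic type, the ground projection of $H$ is within $o(1)$ of $\Pi\otimes$(vacuum). In the singlet type, all ground states of $H$ are singlets of charge zero and $M=0$.*

*Proof.* Below $\Delta$, Lemma 1 gives $\lambda_{\omega'}\lesssim K^{-r/2}\lambda_\omega$. Choose $K$ so that $\lambda$ halves at each step, and iterate. Once $\omega<\eta/2$ we have $H_\omega=H$. This proves the magnetic case.

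In the singlet case, the states with $H_\omega-E_\omega<\omega/2$ form an SU($N$)-invariant space with only zero weights. They are therefore singlets, and $S=n_1-n_2$ has no matrix elements between them. With $\beta=\sqrt{\lambda_\omega}$ this gives

$$\pm S\le\beta+4(H_\omega-E_\omega)/(\beta\omega).$$

For $h=\beta\omega/8$, Eq. (5) then yields $H-hS\ge\inf H-9\beta h$. By concavity of the ground energy, $\langle S\rangle\le18\beta$ at field $h/2$. Since $\beta\to0$ as $\omega\to0$, uniformly in $\eta$, we get $M=0$. ∎

*Scaling at weak coupling.* Let $H^0$ be the metal, with $\Gamma(k)=\Gamma e^{-k^2}$ for all $k$, form factor $v^0$ and ground energy $E^0$. This section and the next two concern $H^0$, with $w_\omega^2=2\Gamma\omega$. For $\omega\ge\Delta$ its truncations $H_\omega$ are those of $H$.

For a gapped $H_\omega$ of magnetic type, put $R=(H_\omega-E_\omega)^{-1}\Pi^\perp$ and

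$$G^h_{mm'}=\Pi X_{m'}^\dagger RX_m\Pi,\qquad G^p_{mm'}=\Pi X_mRX_{m'}^\dagger\Pi .$$

By symmetry,

$$\mathcal G_{mm'}:=G^h_{mm'}-G^p_{mm'}=g\,|m'\rangle\langle m|+u\,\delta_{mm'}$$

on the multiplet. This defines the running exchange $g$ and potential scattering $u$. Errors are measured by

$$Y=\max\|R^{1/2}X^\sharp\Pi\|^2,\quad b=\omega\max\|R^{1/2}XR^{1/2}\|^2,\quad y=\omega\max\|RX^\sharp\Pi\|^2,\quad Z=Y+b.$$

Then $y\le2Y$ and $\lambda_\omega^2\lesssim\Gamma Z$.

**Lemma 2.** *Take $K$ large, then $\alpha>0$ small, then $J$ small. Along $\omega=|E_f|K^{-n}$, and as long as $\Gamma g\le\alpha$, the operator $H_\omega$ is gapped of magnetic type, and*

$$\frac1g=|E_f|\big[1+o(1)-\zeta_nNJn\ln K\big],\qquad|\zeta_n-1|\le\delta/4, \tag{7}$$

$$|u|\le g-|E_f|^{-1}+o(1),\qquad Z\lesssim g,\qquad y\lesssim K^{-n}+C_K\Gamma g^2 .$$

*Proof.* At $n=0$ the hybridization has norm $O(\sqrt J)$. Ordinary perturbation theory gives $g=|E_f|^{-1}+o(1)$, $u=o(1)$ and $Z,y=O(1)$.

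For one step, expand the new ground states and resolvent in the shell hybridization $V$. By (5) and (6), the series converges with ratio $O(K\lambda_\omega)$. Odd orders vanish in $G^{h,p}$, and orders four and higher give $O_K(\Gamma^2Z^3)$.

At second order, the normalization and the shift of the ground energy give $O(\Gamma Z^2)$. Each remaining term contains four operators $X^\sharp$, one shell mode $k$ and three resolvents. The outer resolvents act on states of $H_\omega$ with charge 0 or 2, and are bounded by $R$. There are two possibilities for the middle one.

- If it acts outside $\Pi$, the term is at most $v_k^2Yb/\omega$. The sum over the shell is $O(\Gamma Z^2)$.
- If it acts within $\Pi$, the shell mode is excited and the resolvent equals $1/|k|$. These terms form a square. The amplitude for $X_m$ to leave the multiplet plus a hole $(k,j)$ is $v_k[\mathcal G_{mj}+O(Y|k|/\omega)]$, and similarly for a particle.

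Put $\ell=(\Gamma/\pi)\ln K$. Up to errors $\mathcal E=O(\Gamma Z^2)+O_K(\Gamma^2Z^3)$, the increments of $G^h_{mm'}$ and $G^p_{mm'}$ are thus $\ell\sum_j\mathcal G_{jm'}\mathcal G_{mj}$ and $\ell\sum_j\mathcal G_{mj}\mathcal G_{jm'}$. Multiplying out,

$$g'=g+N\ell g^2+\mathcal E,\qquad u'=u-\ell g^2+\mathcal E,\qquad Y'\le Y+C\ell(g^2+u^2)+\mathcal E .$$

The block estimate in Lemma 1 gives $b'\lesssim Y+b/K$. The same series gives $\sqrt{y'}\le\sqrt{y/K}+C_K\sqrt\Gamma Z$.

Assume inductively that $|u|\le g$ and $Z\le C_0g$. Then $|\mathcal E|/(\ell g^2)\lesssim C_0^2/\ln K+C_KC_0^3\alpha$, which is as small as we please. Hence $|u'-u|\le g'-g$ and $Y'-Y\lesssim g'-g$. Summing these, and using the bound on $b'$, recovers the hypothesis with $C_0$ independent of $K$. Summing the recursions for $1/g$ and $\sqrt y$ finishes the proof. ∎

For an $N\times N$ matrix $T$, let $S(T)=\sum T_{mm'}X_m^\dagger X_{m'}$. Define the displaced charge

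$$\nu(T)=S(T)+\sum_{m,m'}T_{mm'}\big[c_m^\dagger(kv^0)X_{m'}+X_m^\dagger c_{m'}(kv^0)\big].$$

It differs from $S(T)$ by $O(\sqrt J)$ in norm. Write $\nu_m$ for $T=|m\rangle\langle m|$. Let $\nu_\omega$ be the part involving only $|k|>\omega$, so that $\|\nu-\nu_\omega\|\lesssim\omega^{3/2}$.

In a multiplet state put $F(k)=\langle X_m^\dagger(H_\omega-E_\omega+k)^{-1}X_m\rangle-\langle X_m(H_\omega-E_\omega+k)^{-1}X_m^\dagger\rangle$. By (4),

$$Q_m-\langle\nu_{\omega,m}\rangle=-\sum_{k>\omega}\partial_k\big(v_k^2F(k)\big)=\frac{\Gamma(\omega)}\pi F(\omega).$$

Since $|F(\omega)-F(0)|\lesssim y$, we obtain the sum rule

$$\Pi\nu_\omega(T)\Pi=T-\frac\Gamma\pi\,(gT+u\,{\rm tr}\,T)+O(\Gamma y+\Gamma g\omega^2). \tag{8}$$

*Proof of (a).* By (7), the flow reaches $\omega\in[\Delta,K\Delta)$ with $\Gamma g=O(J/\delta)=o(1)$. So $\lambda_\omega=o(1)$. By (8), the multiplet state of flavor 1 has $\langle n_1\rangle=1-o(1)$. The Corollary carries this over to $H$, and a field $h>0$ can only increase $\langle n_1-n_2\rangle$. ∎

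*Screening in the metal.* Assume (b) from now on. Let $\theta=L^{-q}$, where the large constant $q$ is chosen at the end. By (7), the flow reaches $\alpha/2\le\Gamma g\le\alpha$ at a scale $\omega_*$ with

$$\Delta^{1-\delta/3}\le\omega_*\le e^{-c\sqrt L}.$$

**Lemma 3.** *There are $h_1\in[\Delta^{1-\delta/4},\theta^3]$ and $\bar n=(1-J+o(J))/N$ such that*

$$\pm(\nu_m-\bar n)\lesssim\theta+(H^0-E^0)/h_1. \tag{9}$$

*Proof.* We treat charge and spin separately.

*Charge.* Let $z_\omega$ be the scalar value of $\nu_\omega(1)$ on the multiplet, and

$$\sigma_\omega=\omega\|A_\omega^{-1/2}(\nu_\omega(1)-z_\omega)A_\omega^{-1/2}\|.$$

The $\Pi\Pi$ block vanishes, so the argument of Lemma 1 applies. Recentring at $z_{\omega'}$ at most doubles the norm. Thus $\sigma_{\omega'}\lesssim K^{-1/2}\sigma_\omega+\omega^{3/2}$, and $\sigma_\omega\le C_K\omega^{1/3}$ for large $K$.

Take $\omega\asymp\theta^3$, which needs only $O(\ln L)$ steps. Lemma 2 and (8) give $N\bar n:=z_\omega=1-J+o(J)$. By (5), $A_\omega\le2(H^0-E^0+\omega)$. Therefore

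$$\pm(\nu(1)-N\bar n)\lesssim\theta+(H^0-E^0)/\theta^3 .$$

*Spin: a first reduction.* Let $\nu^a=\nu(\sigma^a/2)$, with Pauli matrices acting on flavors 1 and 2. Let $\mu(h)$ be the largest value of $\langle\nu^z\rangle$ in a ground state $\psi$ of $H_h=H^0-h\nu^z$, and let $E_h$ be the ground energy.

Take $\omega=\omega_*$ and $h=\alpha\omega$. Let $V$ be the hybridization with all modes below $\omega$. The eigenvalue equation reads

$$\Pi^\perp\psi=-R'(V-h\nu^z)\psi,$$

where $R'$ commutes with $R$ and $0\le R'\le2R$. With (5), it gives first $\|R^{-1/2}\Pi^\perp\psi\|\lesssim\sqrt{\alpha\omega}$. Inserting this back gives

$$\|\Pi^\perp\psi\|\lesssim\sqrt{\Gamma y}+\alpha\le C_K\alpha .$$

By (8), the multiplet state of flavor $m$ has $\langle n_m\rangle=1-O_K(\alpha)$. Since $n_m$ is a projection, $\|\Pi^\perp\nu^z\Pi\|\le C_K\sqrt\alpha$. Using (8) again,

$$\mu(\alpha\omega_*)\le\tfrac12-\frac{\Gamma g}{2\pi}+O_K(\alpha^{3/2})+o(1)\le\tfrac12-\frac\alpha{20} \tag{10}$$

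for small $\alpha$. We now fix $K$ and $\alpha$.

*Spin: a contraction.* For $p\in\eta\mathbb Z$, let $j_p(T)=\sum_k:\!c^\dagger_{k-p}Tc_k\!:$ and $\mathcal J_p(T)=j_p(T)+S(T)$. These operators satisfy

$$[\mathcal J_p(T),\mathcal J_{p'}(T')]=\mathcal J_{p+p'}([T,T'])+\frac p\eta\,\delta_{p,-p'}\,{\rm tr}\,TT'. \tag{11}$$

Commuting $\mathcal J_p$ with the hybridization replaces $v^0$ by its finite difference. Since $\partial_kv^0=-kv^0$,

$$[H^0,\mathcal J_p]=-p\mathcal J_p+p\nu+O(p^2),\qquad\|[\nu^z,\mathcal J_p]\|\lesssim1 .$$

So for $p>0$ and any ground state $\psi$ of $H_h$,

$$\mathcal J_p\psi=p\,(H_h-E_h+p)^{-1}\nu\psi+O(p+h/p). \tag{12}$$

Suppose $\mu(h')\le\mu'$ with $h'\le1$, and put $h=\theta^3e^{-\Lambda}h'$. Define

$$\mathcal A^a=\sum_pf_p\,\mathcal J_p(\sigma^a/2),\qquad f_p=\frac\eta{\Lambda p},\qquad h/\theta\le p\le\theta^2h'.$$

Then $\sum f_p=1$ and $\sum pf_p^2/\eta=1/\Lambda$.

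By symmetry and concavity, $\pm\nu^a\le\mu'+(H^0-E^0)/h'$. The compression of $\nu^a$ to $H_h-E_h\le\theta h'$ therefore has norm at most $\mu'+C\theta$. Above that energy, the resolvent factor in (12) is at most $\theta$. Hence $\|\mathcal A^a\psi\|\le\mu'+C\theta$.

By (11), $\|\mathcal A^{a\dagger}\psi\|^2=\|\mathcal A^a\psi\|^2+1/(2\Lambda)$. By (11) and (12), $\langle[\mathcal A^x,\mathcal A^y]\rangle=i\langle\nu^z\rangle+O(\theta)$. The Schwarz inequality now gives

$$\mu(h)\le2\mu'\sqrt{\mu'^2+1/(2\Lambda)}+C\theta. \tag{13}$$

Thus a moment strictly below $\frac12$ must keep shrinking. For $\mu'\le\frac12-\alpha/20$ and a large constant $\Lambda$, the right side is at most $(1-\alpha/20)\mu'+C\theta$. Starting from (10), $O(\ln L)$ iterations give $\mu(h_1)\lesssim\theta$ at a field

$$h_1\ge\omega_*e^{-C\ln^2L}\ge\Delta^{1-\delta/4}.$$

So $\pm\nu^z\lesssim\theta+(H^0-E^0)/h_1$. By symmetry the same holds for every traceless Hermitian $T$ of unit norm. Together with the charge bound, this is (9). ∎

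*The phase shift.* Define the effective level $\epsilon_*=\Gamma\cot\pi\bar n$. By Lemma 3,

$$\Gamma/L\lesssim\epsilon_*\lesssim\Gamma. \tag{14}$$

For $N=2$, the positivity of $\epsilon_*$ comes entirely from the term $-J$ in $\bar n$. Let $P_\omega$ project on energies at most $\omega$ above the ground state. We fix a flavor and drop its index.

**Lemma 4.** *In the metal, for $\Delta\le\omega\le\theta^2h_1$,*

$$\|P_\omega[c(v^0)+\epsilon_*X]P_\omega\|\lesssim\sqrt{\theta\Gamma\omega}. \tag{15}$$

*Proof.* Put $t=1/\omega$ and $x=\theta t$, so that $x\ge1/(\theta h_1)$. Let

$$\Psi(y)=\sqrt\eta\sum_ke^{iky}c_k,\qquad\Phi(z)=\sum_{p>0}\frac\eta p\,e^{ipz}j_p .$$

The bosonization identity [14] states

$$\Psi(y)=\sqrt\eta\,e^{-\Phi(y)^\dagger}F\,e^{i\eta y(Q-n-1/2)}e^{\Phi(y)},$$

where $F$ is the unitary Klein factor. The phase factor tends to one as $\eta\to0$, because $Q$ is conserved and $\eta Q^2\lesssim1$ on the range of $P_\omega$.

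We extract the unitary $U=e^{\Phi(ix)-\Phi(ix)^\dagger}F$, a smeared vertex operator as in Ref. [15]. Normal ordering it produces the factor $(1-e^{-2\eta x})^{1/2}$. For $y=\pm x$ let

$$a_p=\frac\eta p\,(e^{ipy}-e^{-px}),\qquad B_y=\sum_{p>0}a_p(\mathcal J_p-\bar n).$$

Since $\sum a_p=\pm i\pi/2$ and $j_p=\mathcal J_p-n$, the identity becomes

$$\Psi(\pm x)=(2x)^{-1/2}e^{\pm i\pi\bar n}\;e^{-B_y^\dagger}\,U(-1)^n\,e^{B_y}. \tag{16}$$

The middle factor is the same for both signs. We claim that

$$\|(e^{sB_y}-1)P_\omega\|\lesssim\theta,\qquad s=\pm1. \tag{17}$$

Let $\chi(\tau)$ equal one on $[0,t/2]$ and fall linearly to zero at $t$. Put $f_p=sa_pe^{-p\tau}\chi$ and $B(\tau)=\sum f_p(\mathcal J_p-\bar n)$. For a unit vector $\psi$ in the range of $P_\omega$, set

$$w_0(\tau)=e^{-(t-\tau)(H^0-E^0)}\psi,\qquad w(\tau)=e^{B(\tau)}w_0(\tau).$$

Conjugation by $e^B$ adds $\sum pf_pj_p$ to $H_c$. In $c^\dagger(v^0)X$ it multiplies the Fourier transform $\hat v^0(\xi)\propto e^{-\xi^2/2}$ by $e^{f(\xi)-f(0)}$, and in the adjoint term by $e^{f(0)-f(-\xi)}$. Here

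$$f(\xi)=\sum_pf_pe^{ip\xi}=s\chi\ln\frac{x+\tau-i\xi}{\tau-i(y+\xi)} .$$

The term linear in $\xi$ completes $n$ to $\nu$. Therefore

$$\partial_\tau w=\Big[H^0-E^0-a\,(\nu-\bar n)+\frac{\dot\chi}\chi B+\rho\Big]w,\qquad a=\sum_ppf_p,\quad|a|\lesssim\frac x{(x+\tau)^2}.$$

Taylor's formula for $|\xi|\le x/2$, and the Gaussian decay elsewhere, give

$$\|\rho\|\lesssim\frac x{(x+\tau)^3}+e^{-x^2/16}\Big(1+\frac x{\sqrt\tau}\Big),\qquad\int_0^t\|\rho\|\,d\tau\lesssim\theta^2 .$$

Introduce the norm $\|\phi\|_\tau^2=\langle\phi,(H^0-E^0+\beta)\phi\rangle$ with $\beta=1/t+x/(x+\tau)^2$, so that $\int_0^t\beta\,d\tau\le2$. By (9), the expectation of $a(\nu-\bar n)$ is $O(\theta)\|\phi\|_\tau^2$.

For the term in $\dot\chi$, consider $G=\sum_{p>0}g_p\mathcal J_p$. Conjugate $H^0$ by $\exp(\sum zg_p\mathcal J_p/p-{\rm h.c.})$ with $z\in\mathbb C$. This adds

$$zG+\bar zG^\dagger+|z|^2\sum|g_p|^2/\eta+O\Big(|z|\sum|g_p|\Big).$$

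The result is still at least $E^0$. Optimizing over $z$ gives, in any normalized state,

$$|\langle G\rangle|\le\Big(\langle H^0-E^0\rangle\sum|g_p|^2/\eta\Big)^{1/2}+C\sum|g_p| .$$

In our case $|g_p|\lesssim(\eta x/t)e^{-pt/2}$, so this term is also $O(\theta)\|\phi\|_\tau^2$. By polarization, both bounds extend to off-diagonal matrix elements.

The difference $d=w-w_0$ vanishes at $\tau=t$. The bounds above give

$$-\partial_\tau\|d\|^2\lesssim(\beta+\|\rho\|)\|d\|^2+\theta^2\|w_0\|_\tau^2+\|\rho\| .$$

Since $\int_0^t\|w_0\|_\tau^2d\tau\lesssim1$, Gronwall's inequality yields $\|d(0)\|\lesssim\theta$. The inverse of $e^{-t(H^0-E^0)}$ is bounded by $e$ on the range of $P_\omega$, so (17) follows.

By (16) and (17), $P_\omega[e^{-i\pi\bar n}\Psi(x)-e^{i\pi\bar n}\Psi(-x)]P_\omega=O(\theta/\sqrt x)$. Equivalently,

$$\|P_\omega c(u^0)P_\omega\|\lesssim\sqrt{\theta\Gamma\omega},\qquad u^0_k=\sqrt{\eta\Gamma/\pi}\,\sin(kx-\pi\bar n).$$

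The function $u=u^0+v^0\sin\pi\bar n$ vanishes at $k=0$. It satisfies $\|u/k\|^2\lesssim\Gamma x$ and $(u/k)\cdot v^0=\Gamma\cos\pi\bar n+O(e^{-x^2/2})$. Applying (3) to $u/k$ gives

$$P_\omega[c(u)+\Gamma\cos(\pi\bar n)X]P_\omega=O(\omega\sqrt{\Gamma x})=O(\sqrt{\theta\Gamma\omega}).$$

Subtract the bound on $c(u^0)$ and divide by $\sin\pi\bar n$ to obtain (15). ∎

*Opening the pseudogap.* Put $a=6/r$, $\Delta'=\Delta L^{-a}$ and $q=10a+12$. We show that the truncation $H_{\Delta'}$ of (1) is gapped of singlet type, with $\lambda_{\Delta'}=o(1)$. The Corollary then proves (b). From here on $v$ is set to zero for $|k|\le\Delta'$, and $\mathcal B=c(v)+\epsilon_*X$.

*Two general bounds.* For both $H_{\Delta'}$ and the metal,

$$\|P_\omega c(v)P_\omega\|\lesssim\sqrt{\Gamma\omega}\quad(\omega\ge\Delta'),\qquad\|P_\omega XP_\omega\|\lesssim\sqrt{\omega/\Gamma}\quad(\omega\ge2\Delta). \tag{18}$$

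For the first, bound the modes $|k|\le\omega$ in norm. Treat the others by (3) with $u=v1_{|k|>\omega}/k$, for which $u\cdot v=0$ by evenness. For the second, use (3) with $u=v1_{|k|\le\omega}$ if $\omega\le1$, and $\|X\|\le1$ otherwise.

*Transfer from the metal.* Restore the modes $|k|\le\Delta'$ as free modes. Let $\omega_j=2^{j+1}\Delta$, and merge all $|k|\gtrsim1$ into a last shell. Let $\hat v_j$ and $\hat v_j^0$ be the normalized restrictions of $v$ and $v^0$ to $|k|\le\omega_j$.

First rotate $\hat v_0^0$ into $\hat v_0$ in their common plane. Once $\hat v_j^0$ has been carried to $\hat v_j$, the image of $\hat v^0_{j+1}$ lies in the plane spanned by $\hat v_j$ and the part of $v$ in the next shell. So does $\hat v_{j+1}$. The angle between them is $O(\Delta/\omega_j)$, because the squared norms of the two restrictions differ by $O(\Gamma\Delta)$. Rotate by this angle and continue.

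Each of these $O(L)$ rotations has a commutator with $k$ of trace norm $O(\Delta)$. Their product maps $v^0$ to $(1+O(\Delta))v$. Its second quantization therefore transforms our Hamiltonian into

$$H^0+W+{\rm const},\qquad\|W\|\lesssim\Delta L .$$

It leaves $X$ unchanged and maps $\mathcal B$ to $(1+O(\Delta))c(v^0)+\epsilon_*X$.

Let $\Delta L\le\Omega\le\Delta L^{a+2}$. After the rotation, a unit vector $\psi$ of energy at most $\Omega$ satisfies $\|(H^0-E^0)\psi\|\lesssim\Omega$. Its component at metallic energy $\omega$ thus has norm $O(\Omega/\omega)$. Use (15) up to $\omega=\Omega/\sqrt\theta$, and (18) on the dyadic intervals above. For $H_{\Delta'}$ this gives

$$\|P_\Omega\mathcal BP_\Omega\|\lesssim\theta^{1/4}\sqrt{\Gamma\Omega}. \tag{19}$$

By (9), such states also have $\langle n\rangle=\bar n+o(1)$.

Combining (14), (18) and (19), we obtain

$$\|P_\omega XP_\omega\|\lesssim L\sqrt{\omega/\Gamma}\qquad(\omega\ge\Delta'). \tag{20}$$

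Summing over the $O(L)$ dyadic scales gives $\kappa_{\Delta'}\lesssim L^2/\sqrt{\Gamma\Delta'}$. Hence $\lambda_{\Delta'}\lesssim L^2(\Delta'/\Delta)^{r/2}=1/L$.

*The Green's function.* Let $\psi$ be a joint eigenvector of $H_{\Delta'}$ and the charges, with energy $e\le E_{\Delta'}+\Delta'/2$. It remains to show that $Q=0$ for each flavor. With $\mathcal H=H_{\Delta'}-e$, define

$$\langle\!\langle A;A'\rangle\!\rangle=\langle A(z-\mathcal H)^{-1}A'\rangle+\langle A'(z+\mathcal H)^{-1}A\rangle,\qquad G=\langle\!\langle X;X^\dagger\rangle\!\rangle .$$

Put $z=is$ and $\gamma(s)=\sum_kv_k^2s/(s^2+k^2)$. For $u=v1_{\Delta<|k|\le2\Delta}$, the equation of motion (3) gives exactly

$$\langle\!\langle\mathcal B;c^\dagger(u)\rangle\!\rangle=\Big(\sum_k\frac{u_kv_k}{is-k}\Big)\big[1+(\epsilon_*-i\gamma)G\big]. \tag{21}$$

For $\Delta'\le s\le\Delta L^2$, the prefactor has modulus at least $c\Gamma L^{-a}$. We bound the left side by splitting the intermediate states at $\Omega=\Delta L^{a+2}$.

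- Below $\Omega$, Eq. (19) gives the contribution $O(\theta^{1/4}\Gamma\sqrt{\Omega\Delta}/\Delta')$.
- In a dyadic interval at $\omega\ge\Omega$, the component of $\mathcal B^\sharp\psi$ is $O(\sqrt{\Gamma\omega})$ by (18). That of $c^\sharp(u)\psi$ is $O(\Delta\sqrt{\Gamma/\omega})$ by (3) and (18). These intervals contribute $O(\Gamma\Delta/\Omega)$ in total.

Both contributions are $O(\Gamma L^{-a-2})$. With (14),

$$G(is)=-\frac1{\epsilon_*-i\gamma(s)}+O\Big(\frac1{L\Gamma}\Big),\qquad\Delta'\le s\le\Delta L^2. \tag{22}$$

*The charge.* Let $\mu_h$ and $\mu_p$ be the spectral measures of $\mathcal H$ in $X\psi$ and $X^\dagger\psi$. They are supported on $[-\Delta'/2,\infty)$ and have total mass at most one. By (20), their mass below $\omega\ge\Delta'$ is $O(L^2\omega/\Gamma)$. By (4),

$$Q-\langle n\rangle=\int\sum_{k>0}\frac{v_k^2}{(\omega+k)^2}\;d(\mu_h-\mu_p)(\omega).$$

For $\omega>0$, the kernel equals $\pi^{-1}\int_0^\infty\gamma'(s)\,\omega/(s^2+\omega^2)\,ds$. The pseudogap gives $\sum v_k^2/k^2\lesssim\Gamma L^{-6}/\Delta'$, so the range $\omega\le0$ contributes $O(L^{-4})$ with either kernel. Therefore

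$$Q-\langle n\rangle=\frac1\pi\int_0^\infty{\rm Re}\,G(is)\,\gamma'(s)\,ds+o(1).$$

We split this integral into three ranges.

- For $s\le\Delta'$, we have $|\gamma'|\lesssim\Gamma L^{-6}/\Delta'$ and $\int_0^{\Delta'}|{\rm Re}\,G|\,ds\lesssim L^3\Delta'/\Gamma$. The contribution is $O(L^{-3})$.
- For $s\ge\Delta L^2$, Eq. (18) gives $|G|\lesssim\min(L/\Gamma,1/s)$, while $|\gamma'|\lesssim\Gamma\Delta/s^2+\Gamma\min(1,s^{-2})$. The contribution is $O(1/L+\Gamma\ln(L/\Gamma))=o(1)$.
- In between, use (22). Since $|\gamma'|\le\gamma/s\lesssim\Gamma/s$, its error term contributes $O(\ln L/L)$.

In the middle range $\gamma$ goes from $O(\Gamma L^{-6})\ll\epsilon_*$ to $\Gamma(1+o(1))$. Thus

$$Q-\langle n\rangle=-\frac1\pi\arctan\frac\Gamma{\epsilon_*}+o(1)=-\bar n+o(1),$$

where we used $0<\bar n<\frac12$. Since $\langle n\rangle=\bar n+o(1)$ and $Q$ is an integer, $Q=0$. So $H_{\Delta'}$ is gapped of singlet type, and (b) follows. ∎

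*Discussion.* Equation (2) shows that the large-$N$ threshold is asymptotically exact at every $N$. It also shows that the independence of $r$ proposed in Ref. [2] extends to $0<r<1$. For $N=2$ the asymmetry that permits screening is only of order $1/L$. It suffices because, once $NJL>1+\delta$, the errors in the free-fermion description at the scale $\Delta$ are smaller than any power of $1/L$.

The theorem does not determine the rate of convergence in (2), or the order and uniqueness of the transition inside the window $|NJL-1|<\delta$. It concerns the ground state, and it makes no claim for $NJL>\sqrt L$.

**References**

[1] D. Withoff and E. Fradkin, Phys. Rev. Lett. **64**, 1835 (1990).

[2] L. S. Borkowski, arXiv:cond-mat/9606075.

[3] L. S. Borkowski and P. J. Hirschfeld, Phys. Rev. B **46**, 9274 (1992).

[4] K. Chen and C. Jayaprakash, J. Phys.: Condens. Matter **7**, L491 (1995).

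[5] C. Gonzalez-Buxton and K. Ingersent, Phys. Rev. B **57**, 14254 (1998).

[6] L. Fritz and M. Vojta, Phys. Rev. B **70**, 214427 (2004).

[7] M. Cheng, T. Chowdhury, A. Mohammed and K. Ingersent, Phys. Rev. B **96**, 045103 (2017).

[8] M. R. Galpin and D. E. Logan, Phys. Rev. B **77**, 195108 (2008).

[9] G. Benfatto, G. Gallavotti and I. Jauslin, arXiv:1506.04381.

[10] P. W. Anderson, J. Phys. C **3**, 2436 (1970).

[11] K. G. Wilson, Rev. Mod. Phys. **47**, 773 (1975); A. Pizzo, Ann. Henri Poincaré **4**, 439 (2003).

[12] I. Affleck and A. W. W. Ludwig, Nucl. Phys. B **352**, 849 (1991).

[13] D. C. Langreth, Phys. Rev. **150**, 516 (1966); P. Nozières, J. Low Temp. Phys. **17**, 31 (1974).

[14] J. von Delft and H. Schoeller, arXiv:cond-mat/9805275, Secs. 4 and 6.

[15] A. L. Carey and S. N. M. Ruijsenaars, Acta Appl. Math. **10**, 1 (1987).
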